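\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cy}{\mathsf{C}}
\newcommand{\Ret}{\mathsf{Ret}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\ul}{\underline}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
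\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title{Tori attached to an \'etale algebra of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every \'etale algebra $L$ over a field $k$ and every integer
$m\ge0$, we determine when the torus $N_{L/k}(x)\,t^m=1$ is retract
rational and when it is stably rational. The criteria involve only the
Sylow subgroups of the Galois group and their normalizers. The case
$\dim L=4$, $m=2$ is a theorem of Tignol. We extend his description of
the torsion in the relative Brauer group to exactly those pairs $(L,m)$
for which such a description holds over all extensions of $k$. For $m=0$
we obtain the classification of all stably rational norm one and
multinorm one tori. It includes the stable rationality conjectured by
Hoshi and Yamasaki for the groups $\PSL_2(\FF_{2^e})$.
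\end{abstract}

A nonzero \'etale algebra $L$ over a field $k$ and an integer $m\ge0$
determine a torus
\[
U_{L,m}=\{(x,t)\in T_L\times\Gm\mid N_{L/k}(x)\,t^m=1\},
\qquad\text{where } T_L=R_{L/k}(\Gm).
\]
Its torsors are classified by $k^\times$ modulo norms and $m$-th powers.
For $m=0$ it is the product of $\Gm$ and the norm one torus $T^1_L$.
When $\dim L=4$, Tignol proved that $U_{L,2}$ is stably rational
\cite[Th.~2.1]{T}. He also showed that the $2$-torsion of the relative
Brauer group $\Br(L/k)$ consists of corestrictions of quaternion
algebras over the cubic resolvent of $L$ \cite[Th.~3.3, Cor.~3.5]{T}.
\medbreak

We determine here the full range of validity of these two results.
Let $G$ be the Galois group of a finite Galois extension splitting $L$.
It acts on the set $X$ of $k$-algebra homomorphisms from $L$ to a
separable closure of $k$. For a prime $p$, choose a Sylow $p$-subgroup
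$S$ of $G$. Among the stabilizers $S_x$, $x\in X$, take those which are
maximal under inclusion, and let $N$ be their intersection. It is a
normal subgroup of $S$. Consider the conditions:
\begin{itemize}
\item[(C)] $S/N$ is cyclic;
\item[(D)] $p=2$, the group $S/N$ is dihedral, and each $S_xN/N$ is
trivial or generated by a reflection.
\end{itemize}
The Klein four-group counts as dihedral, and any one of its subgroups of
order $2$ may be taken as the group of rotations. We say that (D) holds
\emph{fully} if every reflection occurs. Theorem~\ref{thm:U} states the
following, with the convention that every integer divides $0$.
\begin{quote}\itshape
The torus $U_{L,m}$ is retract rational if and only if every prime
$p\mid m$ satisfies \textup{(C)} or \textup{(D)}, where \textup{(D)} is
required to hold fully if $4\mid m$. It is stably rational if and only
if, in addition, the normalizer $N_G(S)$ acts on $S/N$ by $\pm1$ for
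every odd prime $p\mid m$.
\end{quote}
In particular the two properties are equivalent when $m$ is a power of
$2$. We deduce this from Theorem~\ref{thm:general}, which treats every
torus defined by one equation $\prod_iN_{L_i/k}(x_i)^{m_i}=1$.
Theorem~\ref{thm:Brauer} shows that retract rationality of $U_{L,m}$ is
necessary and sufficient for a formula
\[
{}_m\Br(L/k)=\{\cor_{E/k}(\chi,x)\mid x\in E^\times\}
\]
to hold over $k$ and all its extensions, for a fixed \'etale algebra $E$
and a fixed character $\chi\in H^1(E,\Q/\Z)$.

The criterion for retract rationality was known in two cases. Scavia
\cite{Sc1} obtained it when $L$ is a Galois field extension (see
Remark~\ref{rem:Noether}). Hasegawa, Kanai and Oki \cite{HKO1,HKO2}
obtained it for $m=0$, extending work of Endo \cite{E1}. Stable
rationality has been studied mostly for $m=0$, one class of groups at a
time. The Galois case is due to Endo and Miyata \cite{EM}. Endo
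\cite{E2} treated field extensions whose group is nilpotent, has cyclic
Sylow subgroups, or is symmetric or alternating in its natural action.
The papers \cite{HKO1,HKO2} treat \'etale algebras whose group is
nilpotent, dihedral, or has cyclic Sylow subgroups. Florence, Hoshi and
Yamasaki \cite{FHY} construct further examples by tensor products. On
the basis of computer calculations, Hoshi and Yamasaki \cite{HY}
conjectured the answer for $\PSL_2(\FF_{2^e})$ and proved it for
$e\le3$; we obtain it for all $e$ in Example~\ref{ex:PSL}. We do not
decide whether the stably rational tori found here are rational, as
Voskresenskii's conjecture predicts.

Our method is to attach to the torus a cohomological Mackey functor with
finite values. Unlike the character lattice, this functor can be cut
into layers, each belonging to one prime. An induction argument then
reduces each layer to a cyclic group, a dihedral group, $\mathfrak A_4$
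or $\mathfrak S_4$. For the last two groups we use Tignol's exact
sequence. The field $k$ is arbitrary throughout.

\section{$G$-modules}\label{sec:mod}

Let $G$ be a finite group. A $G$-lattice $P$ is \emph{invertible} if it
is a direct summand of a permutation lattice, and \emph{stably
permutation} if its sum with some permutation lattice is a permutation
lattice. It is \emph{coflasque} if $H^1(H,P)=0$ for all subgroups $H$.
Invertible lattices are coflasque. Every lattice is the quotient of a
permutation lattice by a coflasque one \cite[\S1]{CTS}. We write $\Cy_n$
for the cyclic group of order $n$.

\subsection{Index functors}

A \emph{functor for $G$} is an additive contravariant functor $F$ from
permutation $G$-lattices to finitely generated abelian groups. We write
$F(H)$ for $F(\Z[G/H])$. These are the cohomological Mackey functors
\cite{Y}; see \cite{BSW} for their homological algebra. They form the
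category of finitely generated modules over
$\End_G(\bigoplus_H\Z[G/H])$, and exactness is tested on the groups
$F(H)$. A lattice $M$ defines the functor $\ul M=\Hom_G(-,M)$, with
$\ul M(H)=M^H$. The projective functors are the $\ul P$ with $P$
invertible.

Let $\Ret(G)$ be the class of functors of projective dimension at most
$3$. Let $\St(G)$ be the class of functors with a resolution of length
at most $3$ by functors $\ul P$, where each $P$ is a permutation
lattice.

For $H\le G$ and $K\trianglelefteq G$, there are four exact operations
on functors. \emph{Restriction} to $H$ and \emph{induction} from $H$ are
composition with induction and restriction of lattices, respectively;
they are adjoint to each other on both sides. \emph{Deflation} to $G/K$
is composition with inflation of lattices, so its value at $H/K$ is
$F(H)$. \emph{Inflation} from $G/K$ is composition with $P\mapsto P_K$,
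so its value at $H$ is $F(HK/K)$.

\begin{lemma}\label{lem:formal}
The classes $\Ret$ and $\St$ are preserved by these four operations, by
extensions, and by taking kernels of epimorphisms between their members.
The class $\Ret$ is also closed under direct summands.
\end{lemma}

\begin{proof}
The four operations send $\ul P$ to the functor defined by $\Res P$,
$\Ind P$, $P^K$ and the inflation of $P$, respectively. This gives the
first assertion. The others are standard for $\Ret$.

A functor $F\in\Ret(G)$ has an Euler characteristic in the Grothendieck
group of invertible lattices, additive in exact sequences. Choose a
projective resolution of length $3$ whose terms in degrees $0,1,2$ come
from permutation lattices. The Euler characteristic lies in the subgroup
generated by permutation lattices if and only if the last term is stably
permutation. This is equivalent to $F\in\St(G)$, since one may add the
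same permutation lattice to the last two terms. The assertions for $\St$
follow.
\end{proof}

An \emph{index functor} is a quotient $Q$ of $\ul\Z$ with $Q(1)=0$. It
is determined by the integers $d(H)\ge1$ such that $Q(H)=\Z/d(H)$.
Restriction and transfer give
\begin{equation}\label{eq:div}
d(K)\mid d(H)\quad\text{and}\quad d(H)\mid [H:K]\,d(K)
\qquad\text{for }K\le H.
\end{equation}
Restrictions and inflations of index functors are index functors, and so
is the deflation to $G/K$ if $d(K)=1$. If $d(HK)=d(H)$ for all $H$, then
$Q$ is the inflation of this deflation.

The index functors are exactly the cokernels of the maps
$\ul{P_0}\to\ul\Z$ induced by surjections $\varepsilon\colon P_0\to\Z$,
with $P_0$ a permutation lattice. One has $d(H)\Z=\varepsilon(P_0^H)$.
Put $M=\ker\varepsilon$, and choose an exact sequence
\begin{equation}\label{eq:res}
0\to P_2\to P_1\to P_0\xrightarrow{\varepsilon}\Z\to0
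\end{equation}
with $P_1$ a permutation lattice and $P_2$ coflasque. Then
$0\to\ul{P_2}\to\ul{P_1}\to\ul{P_0}\to\ul\Z\to Q\to0$ is exact, and
therefore
\begin{equation}\label{eq:dict}
\begin{aligned}
Q\in\Ret(G)&\iff P_2\text{ is invertible},\\
Q\in\St(G)&\iff P_2\text{ is stably permutation}.
\end{aligned}
\end{equation}

A \emph{$p$-family} in $G$ is a nonempty set $\F$ of $p$-subgroups,
closed under conjugation and passage to subgroups. We write $\F|_H$ for
the set of its members contained in $H$. Let $Q_\F$ be the index functor
with $d(H)=1$ if the Sylow $p$-subgroups of $H$ are in $\F$, and
$d(H)=p$ otherwise. It comes from the map
$\Z\oplus\bigoplus_{K\in\F}\Z[G/K]\to\Z$ given by $p$ and the
augmentations.

For an index functor $Q$ and a prime power $q=p^t>1$, put
\[
\F_q(Q)=\{\text{$p$-subgroups }H\le G\mid q\nmid d(H)\}.
\]
By \eqref{eq:div} this is a $p$-family, and the $p$-part of $d(H)$ can
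be computed on a Sylow $p$-subgroup of $H$. Multiplication by $p^{t-1}$
exhibits $p^{t-1}Q$ as a quotient of $\ul\Z$, hence as an index functor,
and
\begin{equation}\label{eq:layer}
\F_p(p^{t-1}Q)=\F_q(Q),\qquad p^{t-1}Q/p^tQ\simeq Q_{\F_q(Q)}.
\end{equation}
Thus $Q$ is an iterated extension of the functors $Q_{\F_q(Q)}$.

\subsection{The cyclic, dihedral and quartic resolutions}

If $G=\gen g$ is cyclic, there is the usual exact sequence
\begin{equation}\label{eq:cyc}
0\to\Z\to\Z[G]\xrightarrow{g-1}\Z[G]\to\Z\to0.
\end{equation}
Suppose $G=\gen{s,t}$ is dihedral, with reflections $s,t$ and rotation
group $R=\gen{st}$. The map
$\partial\colon g\mapsto g\gen s-g\gen t$ is the boundary map of a
polygon with edge set $G$. If $\nu$ is the sum of the elements of $R$,
the kernel of $\partial$ is generated by $\nu-s\nu$, and $\partial\nu$
is $G$-invariant. We get an exact sequence
\begin{equation}\label{eq:dih}
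0\to\Z[G/R]\to\Z[G]\oplus\Z\xrightarrow{(\partial,\partial\nu)}
\Z[G/\gen s]\oplus\Z[G/\gen t]\to\Z\to0,
\end{equation}
in which the first term has basis $(\nu,-1)$, $(s\nu,-1)$. (The stable
rationality expressed by \eqref{eq:dih} is known \cite{E2,HKO1}.)

\begin{prop}\label{prop:basic}
Let $\F$ be a $p$-family in $G$. Then $Q_\F\in\St(G)$ in each of the
following cases:
\begin{itemize}
\item[\textup{(a)}] $G$ is a cyclic $p$-group and $\F=\{1\}$;
\item[\textup{(b)}] $G$ is dihedral, its rotation group $R$ is a
nontrivial $p$-group, and the members of $\F$ meet $R$ trivially;
\item[\textup{(c)}] $G=\mathfrak A_4$ or $\mathfrak S_4$, $p=2$, and
the nontrivial members of $\F$ are generated by transpositions.
\end{itemize}
\end{prop}

\begin{proof}
We first take $\F$ as large as the hypotheses allow. In cases (a) and
(b), we may assume $G\ne1$. Write \eqref{eq:cyc} or \eqref{eq:dih} in
the form \eqref{eq:res}, with differential $\partial\colon P_1\to P_0$.
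Let $Z$ be the subgroup of order $p$ of $G$, respectively of $R$. The
functor $Q_\F$ comes from $(\varepsilon,p)\colon P_0\oplus\Z\to\Z$,
whose kernel is
\[
M'\simeq\{v\in P_0\mid p\text{ divides }\varepsilon(v)\}.
\]
As $\varepsilon(P_0^Z)=p\Z$, the map $P_1\oplus P_0^Z\to M'$,
$(u,w)\mapsto\partial u+w$, is onto. Its kernel is isomorphic to
$\partial^{-1}(P_0^Z)$. This equals $P_1^Z+P_2$ because $H^1(Z,P_2)=0$,
and hence equals $P_1^Z$ because $Z$ acts trivially on $P_2$. The
lattices $P_0^Z$ and $P_1^Z$ are permutation lattices, so
\eqref{eq:dict} gives $Q_\F\in\St(G)$.

For $G=\mathfrak S_4$, let $X$ be the set of four letters, $\Lambda$ the
set of its $2$-element subsets, and $\Pi$ the set of its partitions into
two such subsets. Now $M'=\{v\in\Z[X]\mid\varepsilon(v)\text{ even}\}$.
Let $\sigma\colon\Z[\Lambda]\to\Z[X]$ and
$\iota\colon\Z[\Pi]\to\Z[\Lambda]$ send a set to the sum of its
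elements. By \cite[Prop.~1.1]{T}, the image of $\sigma$ is $M'$, and its
kernel is the image under the injection $\iota$ of the elements of
augmentation zero. Since $\sigma\iota(\pi)=\sum_{x\in X}x$ for
$\pi\in\Pi$, we get an exact sequence
\[
0\to\Z[\Pi]\to\Z[\Lambda]\oplus\Z\to M'\to0 .
\]
So $Q_\F\in\St(\mathfrak S_4)$. The case of $\mathfrak A_4$ follows by
restriction.

It remains to show, for $p=2$, that a conjugacy class of reflections or
transpositions $s$ can be removed from $\F$. In all cases $V=C_G(s)$ is
a Klein group. Let $\F'$ be obtained from $\F$ by removing the
conjugates of $K=\gen s$, and let $F=\ker(Q_{\F'}\to Q_\F)$. Then
$F(H)=\Z/2$ if the Sylow $2$-subgroups of $H$ are conjugate to $K$, and
$F(H)=0$ otherwise. It suffices to prove $F\in\St(G)$.

Choose another subgroup $K'$ of order $2$ in $V$, and consider the
functor
\[
E=\ker(Q_{\{1,K'\}}\to Q_{\{1,K,K'\}})
\]
for $V$. Its only nonzero value is $E(K)=\Z/2$. It lies in $\St(V)$ by
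the cases already proved, since $Q_{\{1,K'\}}$ is inflated from $V/K'$.
The restriction of $F$ to $V$ vanishes at $1$ and at $V$, so it contains
$E$. The adjoint map $\Ind_V^GE\to F$ is onto at the conjugates of $K$.
By transfers of odd index it is onto everywhere. Finally,
\[
(\Ind_V^GE)(H)=\bigoplus_{HgV}E(g^{-1}Hg\cap V).
\]
The equality $g^{-1}Hg\cap V=K$ says that $gKg^{-1}$ is
self-centralizing in $H$. This is equivalent to its being a Sylow
$2$-subgroup of $H$. By Sylow's theorem it holds for exactly one double
coset if $F(H)\neq0$, and for none otherwise. Hence
$F\simeq\Ind_V^GE\in\St(G)$.
\end{proof}

\section{Families of $p$-subgroups}\label{sec:fam}

Let $\F$ be a $p$-family in a $p$-group $S$. Its \emph{kernel} $N$ is
the intersection of its maximal members. It is normal in $S$, and
$H\in\F$ if and only if $HN\in\F$. We say that $\F$ is of \emph{cyclic
type} if $S/N$ is cyclic; then $\F$ is the set of subgroups of $N$. We
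say that $\F$ is of \emph{dihedral type} if $p=2$, the group $S/N$ is
dihedral, and the image in $S/N$ of each member is trivial or generated
by a reflection. In either case $\F$ is called \emph{admissible}. A
$p$-family in an arbitrary group is admissible if its restriction to a
Sylow $p$-subgroup is.

\subsection{The case of a $p$-group}

In this subsection $S$ is a $p$-group, $Q\in\Ret(S)$ is an index
functor, and $\F=\F_p(Q)=\{H\mid d(H)=1\}$. Let $r$ be the number of
members of $\F$ of order $p$.

We shall use the following sequence. If $S$ is abelian and
$K_1,\dots,K_n$ are distinct subgroups of order $p$, then
\begin{equation}\label{eq:MV}
0\to Q_{\{1\}}^{\,n-1}\to\bigoplus_{i=1}^nQ_{\{1,K_i\}}
\to Q_{\{1,K_1,\dots,K_n\}}\to0
\end{equation}
is exact. Here the right-hand map is the sum, and $Q_{\{1\}}^{\,n-1}$ is
viewed as the kernel of the sum $Q_{\{1\}}^{\,n}\to Q_{\{1\}}$.
Exactness is immediate on evaluating at each subgroup.

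\begin{lemma}\label{lem:p2}
Suppose $S\simeq\Cy_p^2$ and $S\notin\F$. Then $d(S)=p$. Moreover $r=1$
if $p$ is odd, and $r\le2$ if $p=2$.
\end{lemma}

\begin{proof}
For $e\in\{p,p^2\}$, let $Q^{(e)}$ be the index functor with
$d(H)=\gcd(e,|H|)$. We claim that $Q^{(e)}\notin\Ret(S)$ if $e\ne2$. The
argument is that of \cite{Sc1}. This functor comes from the map
$\Z[S]\oplus\Z\to\Z$ given by the augmentation and $e$. The dual $J$ of
the kernel lies in an exact sequence $0\to\Z[S]\to J\to\Z/e\to0$, so
$H^2(H,J)=H^2(H,\Z/e)$ for all $H$. If $Q^{(e)}\in\Ret(S)$, then $J$
embeds in a permutation lattice with invertible quotient. In that case
$H^2(S,J)$ is detected on cyclic subgroups \cite[Prop.~2.9.2]{Lo}. Now
let $x,y$ be a basis of $H^1(S,\Z/p)$. The image of $x\cup y$ in
$H^2(S,\Z/e)$ is nonzero, since it defines a nonabelian extension. It
vanishes on cyclic subgroups: for odd $p$ because cup squares in degree
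one vanish, and for $e=4$ because $H^2(\Cy_2,\Z/2)\to H^2(\Cy_2,\Z/4)$
is zero. This proves the claim.

If $r=0$, then $Q$ is one of the $Q^{(e)}$, so $p=d(S)=2$. If $r\ge1$,
then $d(S)=p$ by \eqref{eq:div}, so $Q=Q_\F$. Each $Q_{\{1,K_i\}}$ lies
in $\Ret(S)$, being inflated from a cyclic group as in
Proposition~\ref{prop:basic}(a). If $r\ge2$, it follows from
\eqref{eq:MV} that $Q^{(p)}=Q_{\{1\}}\in\Ret(S)$, so $p=2$. If $r=3$,
then $Q\simeq2Q^{(4)}$. The extension
$0\to Q\to Q^{(4)}\to Q^{(2)}\to0$ then contradicts the claim.
\end{proof}

\begin{lemma}\label{lem:8}
If $S$ is $\Cy_2^3$, $\Cy_4\times\Cy_2$ or the quaternion group of order
$8$, then $r$ is odd. If $S\simeq\Cy_2^3$ and $r=3$, the three members
of order $2$ do not generate $S$.
\end{lemma}

\begin{proof}
Over the $2$-adic integers $\Z_2$, the transitive permutation modules of
a $2$-group are indecomposable and pairwise nonisomorphic. So every
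invertible lattice $P$ satisfies $\Z_2\otimes P\simeq\Z_2[Y]$ for an
$S$-set $Y$, unique up to isomorphism.

Suppose $S$ is abelian. Let $Y_i$ be the $S$-sets obtained from a finite
projective resolution of $Q$, and put $\mu_H=\sum_i(-1)^i|Y_i^H|$. This
number depends only on the restriction of $Q$ to $H$, and is additive in
exact sequences of functors. It is zero for cyclic $H$, being the
alternating trace of a generator on an exact complex of lattices.

Let $V$ be a Klein subgroup, containing $r_V$ members of $\F$ of order
$2$. By Lemma~\ref{lem:p2}, the restriction of $Q$ to $V$ is
$Q_{\F|_V}$, and it is zero if $r_V=3$. The resolutions \eqref{eq:cyc}
and \eqref{eq:dih} give $\mu_V=0$ for $r_V=1$ and $\mu_V=2$ for $r_V=2$.
Then \eqref{eq:MV} gives $\mu_V=-2$ for $r_V=0$. In all cases
\[
\mu_V\equiv2(r_V+1)\pmod4.
\]
Choose $Z$ of order $2$ such that $S/Z$ is a Klein group. Counting the
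orbits of $S/Z$ on the $Y_i^Z$ gives
\[
\mu_Z+\sum_{Z<H<S}\mu_H\equiv0\pmod 4.
\]
For $\Cy_4\times\Cy_2$ only one of these subgroups is noncyclic. It
contains all the involutions, so $r$ is odd. For $\Cy_2^3$ there are
three Klein subgroups $V$ containing $Z$, and $\sum r_V\equiv r\pmod2$.
Again $r$ is odd.

Suppose $S\simeq\Cy_2^3$, $r=3$, and the three members $K_1,K_2,K_3$
generate $S$. Then $\F=\{1,K_1,K_2,K_3\}$. Lemma~\ref{lem:p2}, applied
to the Klein subgroups and to $S/K_1$, shows that $Q=Q_\F$. Each
$Q_{\{1,K_i\}}$ is inflated from a Klein group and lies in $\Ret(S)$ by
Proposition~\ref{prop:basic}(b). By \eqref{eq:MV},
$Q_{\{1\}}\in\Ret(S)$. This functor has $r=0$, which we have just
excluded.

Finally let $S$ be the quaternion group, with centre $Z=\gen z$, and
suppose $r=0$. Let $P_\bullet$ be the complex $P_2\to P_1\to P_0$ of
\eqref{eq:res}, and put $\bar P_\bullet=P_\bullet/2P_\bullet$. The
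complexes $P_\bullet$ and $P^Z_\bullet$ are resolutions of $\Z$ and of
$d(Z)\Z=2\Z$, and $\bar P_\bullet^Z=P_\bullet^Z/2P_\bullet^Z$. So
$\bar P_\bullet^Z$ and $\bar P_\bullet$ both have homology $\FF_2$,
concentrated in degree $0$, and the inclusion induces zero in homology.
The quotient complex
\[
\bar P_\bullet/\bar P_\bullet^Z\simeq(1+z)\bar P_\bullet
\]
therefore has homology $\FF_2$ in degrees $0$ and $1$, and no other. Its
terms are free over $\FF_2[S/Z]$, because every nontrivial subgroup of
$S$ contains $Z$. Hence $H^n(S/Z,\FF_2)\simeq H^{n+2}(S/Z,\FF_2)$ for
large $n$. This is false for a Klein group.
\end{proof}

\begin{prop}\label{prop:local}
The family $\F$ is admissible.
\end{prop}

\begin{proof}
We use induction on $|S|$. By restriction and deflation, the two lemmas
apply to every section $H/K$ with $K\in\F$. After deflating, we may
assume that the kernel of $\F$ is trivial. We may also assume $S\ne1$,
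so that $S\notin\F$. For each maximal subgroup $K$ of $S$, the family
$\F|_K$ is admissible by induction, and its kernel $K_0$ is normal in
$S$.

Suppose first that no central subgroup of order $p$ lies in $\F$. Then
every $K_0$ is trivial, so all proper subgroups of $S$ are cyclic or
dihedral. Now a $p$-group which is neither cyclic nor dihedral contains
$\Cy_p^2$ if $p$ is odd, and one of the groups of Lemma~\ref{lem:8} if
$p=2$. Indeed, a $p$-group without $\Cy_p^2$ is cyclic or generalized
quaternion, and a $2$-group with a self-centralizing Klein subgroup is
dihedral or semidihedral \cite[III.8.2, III.11.9, III.14.23]{Hu}. In the
groups just listed all subgroups of order $p$ are central, so the two
lemmas show that $S$ is none of them. Thus $S$ is cyclic or dihedral. No
nontrivial group of rotations lies in $\F$, since it would contain a
central involution. So $\F$ is admissible.

Suppose now that $\F$ contains a central subgroup $Z$ of order $p$. As
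the kernel is trivial, there is $H\in\F$ with $HZ\notin\F$. Choose $H$
minimal, and let $H'$ be a maximal subgroup of $H$. Then $H'Z\in\F$, and
Lemma~\ref{lem:p2} applied to $HZ/H'$ shows that $p=2$.

We claim that $\F$ contains two maximal subgroups $A$ and $B$ of $S$
with $Z\le A$ and $Z\not\le B$. If $S=HZ$, take $A=H'Z$ and $B=H$.
Otherwise let $K$ be a maximal subgroup containing $HZ$. Then
$Z\not\le K_0$, so the admissible family induced on $K/K_0$ has a
nontrivial central member. Hence $K/K_0$ is a Klein group with exactly
two members of order $2$, one of them the image $\gen z$ of $Z$. The
group $S/K_0$ has order $8$. It is not $\Cy_4\times\Cy_2$, by
Lemma~\ref{lem:8}. It is not dihedral, because the two involutions of
$K/K_0$ other than $z$ would then be conjugate. So it is $\Cy_2^3$. Its
number of members of order $2$ is odd, and is neither $1$ nor $7$. It is
not $3$, since the three members would generate. Thus exactly two
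involutions $u,v$ fail to generate members, and we may take
$u\in K/K_0$ and $v\notin K/K_0$. The other five involutions are those
of the two Klein subgroups which contain $uv$ but not $u$. These
subgroups are members by Lemma~\ref{lem:p2}. As $z\ne uv$, exactly one
of them contains $z$. The claim follows.

Put $N=A\cap B$, and let $C$ be the third subgroup strictly between $N$
and $S$. Then $Z\not\le C$, and $C\notin\F$ by Lemma~\ref{lem:p2}. It
remains to show that every member of $\F$ lies in $A$ or in $B$, for
then $\F$ is of dihedral type. If not, some member has an element in
$C\setminus N$. Choose $D\in\F$ maximal subject to $D\le C$ and
$D\not\le N$, and then $D'$ with $D<D'\le C$ and $[D':D]=2$. The section
$D'Z/(D\cap N)$ is isomorphic to $\Cy_2^3$. The subgroups $A$ and $B$
give it five members of order $2$, and $D$ gives a sixth. By
Lemma~\ref{lem:8} it has seven. Then Lemma~\ref{lem:p2}, applied to
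$D'/(D\cap N)$, yields $D'\in\F$. This contradicts the choice of $D$.
\end{proof}

\subsection{The general case}

Let $\F$ be an admissible $p$-family in $G$. Let $S$ be a Sylow
$p$-subgroup and $N$ the kernel of $\F|_S$. We say that $\F$ satisfies
the \emph{sign condition} if $p=2$, or if $p$ is odd and every element
of $N_G(S)$ acts on the cyclic group $S/N$ by $x\mapsto x^{\pm1}$.

For a finite $G$-set $Y$ and a functor $F$, put
$F_Y=F(\Z[Y]\otimes-)$. It is the direct sum of the functors
$\Ind_H^G\Res^G_HF$, where $H$ runs through the stabilizers of a set of
orbit representatives.

\begin{lemma}\label{lem:Ret}
If $\F$ is admissible, then $Q_\F\in\Ret(G)$. Admissibility and the sign
condition are inherited by $\F|_{G'}$ for every subgroup $G'\le G$.
\end{lemma}

\begin{proof}
The restriction of $Q_\F$ to $S$ is inflated from $S/N$, so it lies in
$\St(S)$ by Proposition~\ref{prop:basic}. As $Q_\F$ is killed by $p$, it
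is a direct summand of $(Q_\F)_{G/S}$. Hence $Q_\F\in\Ret(G)$. By
Proposition~\ref{prop:local}, admissibility passes to subgroups.

Let $p$ be odd. A $p$-subgroup $H\notin\F$ has a largest subgroup
$H_0\in\F$, and $H/H_0$ is cyclic. The action on its subgroup of order
$p$ gives a character $\psi_H\colon N_G(H)\to\FF_p^\times$. A
$p'$-automorphism of a cyclic $p$-group is determined by its action on
the subgroup of order $p$. So, when $S\notin\F$, the sign condition
means $\psi_S^2=1$. It suffices to show that this implies $\psi_H^2=1$
for all such $H$.

We use downward induction on $|H|$. If $H$ is not a Sylow subgroup, let
$H'>H$ be a Sylow $p$-subgroup of $N_G(H)$. It lies in $\ker\psi_H$, so
the Frattini argument gives
$N_G(H)=\ker\psi_H\cdot(N_G(H)\cap N_G(H'))$. On the second factor
$\psi_H$ agrees with $\psi_{H'}$, because $H/H_0$ embeds in $H'/H'_0$.
\end{proof}

The next lemma combines two classical induction devices: the idempotent
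of Dress \cite{D}, and the complex of $p$-subgroups as used by Webb
\cite{W}. As usual, $O_p(G)$ and $O_{p'}(G)$ denote the largest normal
$p$-subgroup and $p'$-subgroup of $G$.

\begin{lemma}\label{lem:ind}
Let $\F$ be a $p$-family in $G$ and $Q=Q_\F$. Suppose that $G$ is not
solvable, or that $O_p(G)\in\F$. Then there are finite $G$-sets $Y,Y'$
without fixed points such that $Q\oplus Q_Y\simeq Q_{Y'}$.
\end{lemma}

\begin{proof}
We first find $Y,Y'$ without fixed points such that
\begin{equation}\label{eq:marks}
1+|Y^{\gen{H,g}}|=|Y'^{\gen{H,g}}|
\quad\text{for all $p$-subgroups $H\notin\F$ and all $g\in N_G(H)$.}
\end{equation}
By \cite{D}, the Burnside ring of $G$ contains an element whose number
of fixed points is $1$ on solvable subgroups and $0$ on the others. If
$G$ is not solvable, write this element as $Y'-Y$ without common orbits.
If $O_p(G)\in\F$, let $\Delta$ be the poset of $p$-subgroups outside
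$\F$; it has no $G$-fixed point. The poset $\Delta^{\gen{H,g}}$ is
contractible, by the inequalities $K\le KH\ge H$. So we may take for
$Y'$ and $Y$ the sets of simplices of $\Delta$ of even and of odd
dimension.

Put $W=\FF_p\oplus\FF_p[Y]$ and $W'=\FF_p[Y']$. Recall Brou\'e's theorem
\cite[Th.~3.2]{B} on the Brauer quotients $I(H)$ of an indecomposable
summand $I$ of a permutation $\FF_p[G]$-module. The vertices of $I$ are
the maximal $p$-subgroups $H$ with $I(H)\ne0$. The map $I\mapsto I(H)$
is a bijection from the isomorphism classes with vertex $H$ to those of
indecomposable projective $\FF_p[N_G(H)/H]$-modules. Moreover
$\FF_p[Y](H)=\FF_p[Y^H]$. By \eqref{eq:marks}, $W(H)$ and $W'(H)$ have
the same Brauer character for every $H\notin\F$.

Cancel the common summands of $W$ and $W'$. Suppose a remaining summand
has a vertex $H\notin\F$, and choose $|H|$ maximal. The Brauer quotients
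at $H$ of the two remainders are then projective. They have the same
Brauer character, so they are isomorphic. By Brou\'e's theorem the
remainders have a common summand, a contradiction. Thus $W$ and $W'$
differ only by summands with vertices in $\F$.

Reduction modulo $p$ identifies $\Hom_G(P,P')/p$ with
$\Hom_G(P/p,P'/p)$ for permutation lattices $P,P'$. Since $Q$ is killed
by $p$, it therefore defines an additive functor on permutation
$\FF_p[G]$-modules and their direct summands. If $I$ has vertex
$H\in\F$, then $I$ is a summand of $\FF_p[G/H]$, so $Q(I\otimes-)=0$.
Hence $Q(W\otimes-)\simeq Q(W'\otimes-)$, as required.
\end{proof}

\begin{prop}\label{prop:St}
If $\F$ is admissible and satisfies the sign condition, then
$Q_\F\in\St(G)$.
\end{prop}

\begin{proof}
We use induction on $|G|$. By Lemma~\ref{lem:Ret}, the restriction of
$Q=Q_\F$ to any proper subgroup lies in $\St$. So $Q_Y\in\St(G)$
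whenever $Y$ has no fixed point. If Lemma~\ref{lem:ind} applies, $Q$ is
the kernel of an epimorphism $Q_{Y'}\to Q_Y$, and we are done. We may
thus assume that $G$ is solvable and that $O=O_p(G)\notin\F$.

The kernel of $\F|_O$ is $O\cap N$. This is clear unless $\F|_S$ is of
dihedral type and $ON/N$ contains exactly one nontrivial member of the
family induced on $S/N$. That member would be normal in $S/N$. Then
$S/N$ would be a Klein group with two members of order $2$, one of them
equal to $ON/N$. This contradicts $O\notin\F$. It follows that $O\cap N$
is normal in $G$.

Let $K$ be $O\cap N$ or $O_{p'}(G)$. Then $d(HK)=d(H)$ for all $H$, so
$Q$ is inflated from $G/K$. The image of $\F$ in $G/K$ is admissible. It
satisfies the sign condition, since the normalizer of $SK/K$ is the
image of $N_G(S)$. By induction we may assume $O\cap N=O_{p'}(G)=1$.

In a solvable group with $O_{p'}(G)=1$, one has $C_G(O)\le O$. As
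$[N,O]\le N\cap O=1$, we get $N\le O$, so $N=1$. Thus $S$ is cyclic or
dihedral.

If $p$ is odd, then $S$ centralizes $O$, so $S=O$, and $G/S$ acts
faithfully on $S$. By the sign condition, $G$ is $S$ or the dihedral
group with rotation group $S$. If $p=2$, then either $G=S$ or $\Aut(O)$
is not a $2$-group. In the latter case $O$ is a Klein group and $G$ is
$\mathfrak A_4$ or $\mathfrak S_4$. The three involutions of $O$ are
then conjugate in $G$, and one of them is a rotation of $S$, so none
generates a member of $\F$. In every case
Proposition~\ref{prop:basic} applies.
\end{proof}

\begin{prop}\label{prop:sign}
If $Q\in\St(G)$ is an index functor, then $\F_p(Q)$ satisfies the sign
condition for every prime $p$.
\end{prop}

\begin{proof}
The family is admissible by Proposition~\ref{prop:local}. We may assume
that $p$ is odd and $N\ne S$. Let $C/N$ be the subgroup of order $p$ of
$S/N$, and let $g\in N_G(S)$ have order prime to $p$. We must show that
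$g$ acts on $C/N$ by $\pm1$. After restricting to $C\gen g$ and
deflating by $N$, we may assume $G=C\gen g$ and $|C|=d(C)=p$. Choose
\eqref{eq:res} with $P_i=\Z[Y_i]$ for $i=0,1,2$.

We use the Tate cohomology of $C$. It vanishes on the $P_i$ in odd
degrees, and $\hat H^0(P_i)=\FF_p[Y_i^C]$. Since $d(C)=p$, the map
$\varepsilon$ induces zero on $\hat H^0$, and by periodicity on
$\hat H^{-2}$. Hence $\hat H^0(M)\simeq\hat H^0(P_0)$ and
$\hat H^{-1}(M)\simeq\hat H^{-2}(\Z)=C$. The sequence
$0\to P_2\to P_1\to M\to0$ now gives an exact sequence of
$\FF_p\gen g$-modules
\[
0\to C\to\FF_p[Y_2^C]\to\FF_p[Y_1^C]\to\FF_p[Y_0^C]\to0.
\]
The value at $g$ of the Brauer character of $C$ is therefore an integer.
It is also a root of unity, so it is $\pm1$.
\end{proof}

\begin{prop}\label{prop:main}
An index functor $Q$ lies in $\Ret(G)$ if and only if $\F_q(Q)$ is
admissible for every prime power $q>1$. It lies in $\St(G)$ if and only
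if, in addition, $\F_p(Q)$ satisfies the sign condition for every odd
prime $p$.
\end{prop}

\begin{proof}
Let $Q\in\Ret(G)$. By Proposition~\ref{prop:local}, $\F_p(Q)$ is
admissible, so $Q/pQ\in\Ret(G)$ by Lemma~\ref{lem:Ret}. Hence the kernel
$pQ$ lies in $\Ret(G)$. Repeating the argument and using
\eqref{eq:layer}, we see that all $\F_{p^t}(Q)$ are admissible. The
converse follows from \eqref{eq:layer} and Lemma~\ref{lem:Ret}, since
$\Ret(G)$ is closed under extensions.

The sign condition is necessary for $Q\in\St(G)$ by
Proposition~\ref{prop:sign}. For odd $p$, the kernel of
$\F_{p^t}(Q)|_S$ contains that of $\F_p(Q)|_S$. So the sign condition
for $\F_p(Q)$ implies it for all $\F_{p^t}(Q)$. Sufficiency follows from
\eqref{eq:layer} and Proposition~\ref{prop:St}.
\end{proof}

\section{Tori}\label{sec:tori}

We use the following criteria of Endo--Miyata, Voskresenskii and Saltman
\cite[Props.~9.5.3, 9.5.4]{Lo}. Let $T$ be a $k$-torus split by a Galois
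extension with group $G$. Embed its character lattice in a permutation
lattice, so that the quotient has a coflasque dual. Then $T$ is retract
rational if and only if this quotient is invertible. It is stably
rational if and only if the quotient is stably permutation.

Let $L_1,\dots,L_n$ be nonzero \'etale $k$-algebras, corresponding to
$G$-sets $X_1,\dots,X_n$. Let $m_1,\dots,m_n$ be integers with greatest
common divisor $1$, and let $T\subset\prod_iT_{L_i}$ be the torus with
equation
\[
\prod_iN_{L_i/k}(x_i)^{m_i}=1.
\]
The corresponding lattices were introduced in \cite{HKO1}. For $H\le G$,
let $d(H)$ be the greatest common divisor of the numbers $m_i|\Omega|$,
where $1\le i\le n$ and $\Omega$ is an $H$-orbit in $X_i$. For a prime
power $q=p^t>1$, let $\F_q$ be the family of $p$-subgroups $H$ with
$q\nmid d(H)$.

\begin{thm}\label{thm:general}
The torus $T$ is retract rational if and only if every $\F_q$ is
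admissible. It is stably rational if and only if, in addition, $\F_p$
satisfies the sign condition for every odd prime $p$.
\end{thm}

\begin{proof}
The cocharacter lattice of $T$ is the kernel $M$ of the map
$\varepsilon\colon\bigoplus_i\Z[X_i]\to\Z$ which sends each point of
$X_i$ to $m_i$. The associated index functor $Q$ has $Q(H)=\Z/d(H)$.
Dualize the sequence $0\to P_2\to P_1\to M\to0$ of \eqref{eq:res}. The
criteria above and \eqref{eq:dict} show that $T$ is retract rational if
and only if $Q\in\Ret(G)$, and stably rational if and only if
$Q\in\St(G)$. Now apply Proposition~\ref{prop:main}.
\end{proof}

We return to the torus $U_{L,m}$ and the notation of the introduction.

\begin{thm}\label{thm:U}
Let $L$ be a nonzero \'etale $k$-algebra and $m\ge0$.
\begin{itemize}
\item[\textup{(a)}] The torus $U_{L,m}$ is retract rational if and only
if every prime $p\mid m$ satisfies \textup{(C)} or \textup{(D)}, where
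\textup{(D)} is required to hold fully if $4\mid m$.
\item[\textup{(b)}] It is stably rational if and only if it is retract
rational and, for every odd prime $p\mid m$, the group $N_G(S)$ acts on
$S/N$ by $\pm1$.
\end{itemize}
\end{thm}

\begin{proof}
Here $d(H)$ is the greatest common divisor of $m$ and the sizes of the
$H$-orbits in $X$. If $q=p^t$ does not divide $m$, then $\F_q$ contains
all $p$-subgroups and imposes no condition. If $p\mid m$, then $\F_p$
consists of the $p$-subgroups that fix a point of $X$. The kernel of
$\F_p|_S$ is the group $N$ of the introduction, and (C) and (D) say that
$\F_p$ is of cyclic or of dihedral type. So (b) follows from
Theorem~\ref{thm:general}. For (a), it remains to examine the $\F_q$
with $q\mid m$ and $q>p$, assuming (C) or (D).

For $H\le S$, put $\bar H=HN/N$. The greatest common divisor of the
sizes of the $H$-orbits is the smallest index in $H$ of a member of
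$\F_p|_H$. Under (C) this index is $|\bar H|$. Then
$\F_q|_S=\{H\mid|\bar H|<q\}$ is of cyclic type.

If (D) holds fully, the index is $|\bar H\cap R|$, where $R$ is the
rotation group of $S/N$. Then $\F_q|_S=\{H\mid|\bar H\cap R|<q\}$. This
family contains $S$ if $q>|R|$. Otherwise it is of dihedral type, and
its kernel is the inverse image of the subgroup of order $q/2$ of $R$.

Suppose finally that (D) holds, but not fully, and that $4\mid m$. Then
$S/N$ has a Klein subgroup $H/N$ which contains no nontrivial member of
the induced family. If $|S/N|=4$, this is because a single member of
order $2$ would lie in the kernel. Otherwise, take the subgroup
generated by the centre and a reflection that does not occur. We get
$d(N)=1$ and $d(H)=4$. By Lemma~\ref{lem:p2}, $U_{L,m}$ is not retract
rational.
\end{proof}

For $m=0$, Theorem~\ref{thm:U} classifies the stably rational tori
$T^1_L$. When $L$ is a field, the dihedral case disappears.

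\begin{corol}\label{cor:field}
Let $L/k$ be a finite separable field extension. The torus $T^1_L$ is
stably rational if and only if, for every prime $p$ dividing $[L:k]$:
\begin{itemize}
\item[\textup{(i)}] one of the stabilizers $S_x$, say $N$, contains all
the others, and $S/N$ is cyclic;
\item[\textup{(ii)}] if $p$ is odd, $N_G(S)$ acts on $S/N$ by $\pm1$.
\end{itemize}
Condition \textup{(i)} alone characterizes retract rationality.
\end{corol}

\begin{proof}
Condition (i) is (C), and $N=S$ when $p\nmid[L:k]$. We must show that
(D) cannot hold fully. If it does, the maximal stabilizers in $S$ form
two $S$-conjugacy classes, with representatives $A$ and $B$. These have
the same order, and each has index $2$ in its normalizer in $S$. They
are Sylow $2$-subgroups of point stabilizers in $G$. As $X$ is
transitive, they are conjugate in $G$, and $|X|/[S:A]$ is odd. Let
$\alpha$ and $\beta$ be the numbers of $S$-orbits in $X$ of type $S/A$
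and $S/B$. All other orbits have size divisible by $2[S:A]$, so
$\alpha+\beta$ is odd. But $2\alpha=|X^A|=|X^B|=2\beta$.
\end{proof}

\begin{rem}\label{rem:Noether}
For $m\ge1$, the map $x\mapsto(x^m,N_{L/k}(x)^{-1})$ identifies
$U_{L,m}$ with the quotient of $T_L$ by the $m$-torsion subgroup
$T^1_L[m]$. So Theorem~\ref{thm:U} solves the Noether problem, for both
stable and retract rationality, for all the group schemes $T^1_L[m]$.
Scavia \cite{Sc1} solved the retract version when $L$ is a Galois field
extension.
\end{rem}

\section{Norms and relative Brauer group}\label{sec:Br}

Hilbert's Theorem~90 gives
$H^1(k,U_{L,m})=k^\times/N_{L/k}(L^\times)k^{\times m}$. Over a global
field, the Hasse principle holds for torsors under a torus whose flasque
class is invertible \cite[\S8]{CTS}. This gives the following extension
of the quartic Hasse principle modulo squares, due to Sivatski and
Tignol (see \cite[Rem.~3.2]{T}).

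\begin{corol}\label{cor:Hasse}
Let $k$ be a global field, and let $(L,m)$ satisfy the condition of
Theorem~\textup{\ref{thm:U}(a)}. If an element of $k^\times$ is the
product of a norm from $L$ and an $m$-th power at every place, then it
is such a product in $k$.
\end{corol}

The condition is not necessary for this conclusion. For $m=2$, the
conclusion holds for all multiquadratic extensions, by Leep and
Wadsworth \cite{LW}. For the Brauer group, on the other hand, the
condition is exactly the right one.

For a field $F\supset k$, write $L_F=L\otimes_kF$. Let ${}_m\Br(L_F/F)$
be the group of classes in $\Br(F)$ which are killed by $m$ and split by
$L_F$. If $E$ is an \'etale $k$-algebra, $\chi\in H^1(E,\Q/\Z)$ and
$x\in E_F^\times$, let $(\chi,x)\in\Br(E_F)$ be the class of the
corresponding cyclic algebra.

\begin{thm}\label{thm:Brauer}
The following are equivalent:
\begin{itemize}
\item[\textup{(i)}] the pair $(L,m)$ satisfies the condition of
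Theorem~\textup{\ref{thm:U}(a)};
\item[\textup{(ii)}] there are an \'etale $k$-algebra $E$ and a
character $\chi\in H^1(E,\Q/\Z)$ such that, for every field
$F\supset k$,
\[
{}_m\Br(L_F/F)=\{\cor_{E_F/F}(\chi,x)\mid x\in E_F^\times\}.
\]
\end{itemize}
If $U_{L,m}$ is stably rational, in particular if \textup{(i)} holds and
$m$ is a power of $2$, one can choose $E$, $\chi$ and an \'etale algebra
$E'$ so that there is an exact sequence, natural in $F$,
\[
1\to F^\times\to L_F^\times\times F^\times\to E'^{\times}_F\to
E_F^\times\xrightarrow{\ \cor(\chi,\,\cdot\,)\ }{}_m\Br(L_F/F)\to0.
\]
\end{thm}

\begin{proof}
Take \eqref{eq:res} with $P_0=\Z[X]\oplus\Z$, where $\varepsilon$ is
given by the augmentation and $m$. Condition (i) says that $P_2$ is
invertible. Let $T_M$, $T_1$, $T_2$ be the tori with \emph{character}
lattices $M$, $P_1$, $P_2$. We have exact sequences
\begin{equation}\label{eq:tori}
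1\to\Gm\to T_L\times\Gm\to T_M\to1,\qquad
1\to T_M\to T_1\xrightarrow{\pi}T_2\to1,
\end{equation}
where the first map is $a\mapsto(a,a^m)$. For a local $k$-algebra
$\mathcal O$, Hilbert's Theorem~90 gives
\[
H^1(\mathcal O,T_M)=\ker\bigl(\Br(\mathcal O)\to
\Br(L\otimes_k\mathcal O)\times\Br(\mathcal O)\bigr),
\]
the second component being multiplication by $m$. It also gives an exact
sequence
\[
T_1(\mathcal O)\xrightarrow{\pi}T_2(\mathcal O)\xrightarrow{\delta}
H^1(\mathcal O,T_M)\to0 .
\]
For a field $F$, the map $\delta\colon T_2(F)\to\Br(F)$ is, up to sign,
the cup product with the class $\xi\in H^2(k,P_2)$ of \eqref{eq:res}.

Assume (i). Then $P_2$ is a direct summand of the character lattice
$\Z[Y]$ of some $T_E$, and $E_F^\times\to T_2(F)$ is onto. By Shapiro's
lemma, $\xi$ defines an element $\chi$ of
$H^2(k,\Z[Y])=H^1(E,\Q/\Z)$, and the cup product with it is
$x\mapsto\cor_{E_F/F}(\chi,x)$. This proves (ii). If $U_{L,m}$ is stably
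rational, we may take $T_2=T_E$ and $T_1=T_{E'}$. Splicing the
cohomology sequences of \eqref{eq:tori} gives the last assertion.

Assume (ii). The following argument is a form of the duality between a
torus and the classifying space of its dual; see \cite{Sc2}. We may
suppose $k$ infinite, since (i) holds when $G$ is cyclic. Let
$F=k(T_2)$, and let $\eta\in T_2(F)$ be the generic point. Write
$\delta(\eta)=\cor(\chi,x)$ with $x\in T_E(F)$. Let $\mathcal O$ be the
local ring of $T_E$ at the image of $x$, and let
$x_0\in T_E(\mathcal O)$ be the tautological point.

By (ii), the class $\cor(\chi,x_0)\in\Br(\mathcal O)$ becomes killed by
$m$ and split by $L$ over $k(T_E)$. The Brauer group of a regular domain
injects into that of its fraction field, so this class lies in
$H^1(\mathcal O,T_M)$. It is therefore $\delta(y)$ for some
$y\in T_2(\mathcal O)$. We view $y$ as a rational map
$T_E\dashrightarrow T_2$ defined at $x$. Since
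$\delta(y(x))=\delta(\eta)$, we have $\eta=y(x)\pi(u)$ for some
$u\in T_1(F)$. So the identity of $T_2$ factors rationally through the
rational variety $T_E\times T_1$, and $T_2$ is retract rational.

Thus there is an exact sequence $0\to P_2\to P\to I\to0$ with $P$ a
permutation lattice and $I$ invertible. As $P_2$ is coflasque,
$\Ext^1_G(I,P_2)=0$. Hence $P_2$ is invertible, which is (i).
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Quartic algebras]
Let $m=2$. If $\dim L$ is odd, a Sylow $2$-subgroup fixes a point of
$X$, and $U_{L,2}$ is stably rational. If $\dim L=4$, the $2$-subgroups
of $\mathfrak S_4$ with a fixed point form an admissible family, and we
recover \cite[Th.~2.1]{T}. Beyond dimension $4$, no even dimension
allows a statement valid for all $L$. Indeed, let $L_1,L_2,L_3$ be the
quadratic subfields of a biquadratic extension, and let
$L=L_1^a\times L_2\times L_3$ with $a\ge1$. Then $S/N$ is a Klein group
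in which all three subgroups of order $2$ are stabilizers, so neither
(C) nor (D) holds.
\end{example}

\begin{example}[Galois extensions]
Let $L/k$ be a Galois field extension with group $G$, so that $N=1$ for
every $p$. Then $U_{L,2}$ is stably rational if and only if the Sylow
$2$-subgroups of $G$ are cyclic or dihedral. This covers
$\mathfrak A_7$ and all $\PSL_2(\FF_q)$ with $q$ odd. For these
extensions Corollary~\ref{cor:Hasse} and the exact sequence of
Theorem~\ref{thm:Brauer} hold with $m=2$.
\end{example}

\begin{example}[Extensions of prime degree]
Let $L/k$ be a separable field extension of prime degree $p$, with
Galois closure of group $G\le\mathfrak S_p$. A Sylow $p$-subgroup $S$ is
self-centralizing of order $p$. By Corollary~\ref{cor:field}, $T^1_L$ is
stably rational if and only if $|N_G(S)|\le2p$.
\end{example}

\begin{example}[The groups $\PSL_2(\FF_{2^e})$]\label{ex:PSL}
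Let $L/k$ be a separable field extension whose Galois closure has group
$G=\PSL_2(\FF_{2^e})$, with $e\ge2$. For odd $p$, the Sylow
$p$-subgroups are cyclic, and their normalizers act on them by $\pm1$.
So conditions (i) and (ii) of Corollary~\ref{cor:field} hold at $p$. A
Sylow $2$-subgroup $S$ is isomorphic to $\Cy_2^e$, and its normalizer
permutes the nontrivial elements transitively. The group $N$ is stable
under $N_G(S)$, so it is $1$ or $S$. Thus (i) holds at $2$ if and only
if $S$ fixes a point of $X$. We conclude that
\[
T^1_L\text{ is stably rational}\iff T^1_L\text{ is retract rational}
\iff[L:k]\text{ is odd}.
\]
The last condition means that the subgroup fixing $L$ lies between a
Sylow $2$-subgroup and its normalizer. These equivalences are the
rationality assertions of the conjecture of Hoshi and Yamasaki
\cite{HY}. That conjecture also proposes explicit isomorphisms of
lattices, which we do not consider.
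\end{example}

\end{document}
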